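# A short proof of the classification theorem for the higher order Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Martinazzi's classification of the finite-volume solutions of $(-\Delta)^m u=(2m-1)!\,e^{2mu}$ on $\mathbb R^{2m}$. It includes the rigidity theorem of Chen–Li, Lin and Wei–Xu, which the original proof quotes. Moving planes are replaced by a single identity for the horizontal chords of the region under the graph of $e^{2mu}$. Gorin's theorem from real algebraic geometry is replaced by a dimension count. Regularity and asymptotics follow from one pointwise inequality.

## 1. Introduction

### The theorems

Let $m\ge1$ and $n=2m$. A *solution* is a function $u\in L^1_{\rm loc}(\mathbb R^n)$ such that, in the sense of distributions,

$$(-\Delta)^m u=(n-1)!\,e^{nu},\qquad e^{nu}\in L^1(\mathbb R^n).$$

Given a solution, put

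$$\rho=\frac{e^{nu}}{|S^n|},\qquad \alpha=\int\rho,\qquad v(x)=2\int\log\frac{|y|}{|x-y|}\,\rho(y)\,dy,\qquad g_u=e^{2u}|dx|^2 .$$

The *standard solutions* are

$$u(x)=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2},\qquad \lambda>0,\quad x_0\in\mathbb R^n .$$

For these, $g_u$ is the metric of the unit sphere in stereographic coordinates, so $\alpha=1$.

We prove both main theorems of Martinazzi [M].

**Theorem 1.** *Every solution is smooth and has the form $u=v+p$, where $p$ is a polynomial of even degree at most $2m-2$ and $\sup p<\infty$. As $|x|\to\infty$,*

$$v(x)=-2\alpha\log|x|+o(\log|x|),\qquad D^kv(x)\to0\quad(1\le k\le n-1).$$

*In particular, $\Delta^jv(x)\to0$ for $1\le j\le m-1$.*

**Theorem 2.** *For a solution $u$ the following are equivalent, all limits being taken as $|x|\to\infty$.*

- (i) *$u$ is standard.*
- (ii) *$\Delta u\to0$.*
- (ii′) *$\Delta^ju\to0$ for $1\le j\le m-1$.*
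- (iii) *$u=o(|x|^2)$.*
- (iv) *$p$ is constant.*
- (v) *The scalar curvature satisfies $\liminf R_{g_u}>-\infty$.*
- (vi) *The pull-back of $g_u$ by stereographic projection extends to a Riemannian metric on $S^n$.*

*If $u$ is not standard, then $\Delta^ju$ tends to a negative constant for some $1\le j\le m-1$.*

### Previous proofs

The case $m=1$ is due to Chen and Li [CL], and the case $m=2$ to Lin [Lin]. For general $m$, Chang and Yang [CY] proved (vi)⇒(i), and Wei and Xu [WX] proved (iii)⇒(i). These proofs use moving planes. Xu [X] treated the associated integral equation by moving spheres. Martinazzi [M] proved the full statements, quoting [WX] for (iii)⇒(i). Hyder [H] proved the analogues in all odd dimensions $n\geq3$, with the decay of derivatives in the form stated above.

The simplest proof of the decomposition and logarithmic asymptotics that I know is due to Hyder, Mancini and Martinazzi [HMM, Theorem 2.1, Lemmas 3.1–3.5 and Remark 3.1]. It removes the Green function estimates of [M]. It still needs Gorin's theorem [G], which rests on the Tarski–Seidenberg theorem, to bound $p$ from above. To reach Theorem 2, one must add a moving plane or moving sphere argument.

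Recent work on related equations does not remove that last step. The Kelvin symmetry theorem in [LLWY, §3] is proved by moving planes. The rigidity theorem of [GHL+], proved by integral identities and spectral estimates, excludes the conformally invariant parameter, which is the one needed here.

### What is new

The contribution is the proof. It simplifies each of the three substantial steps.

1. **Rigidity (§§4–5).** Symmetry follows from one identity and the sign of a one-dimensional integral. There is no comparison with a reflected solution, no maximum principle, and no starting or continuation argument. Taylor's formula then identifies the solution.
2. **The upper bound for $p$ (§2).** In place of Gorin's theorem we use only that $n+2$ polynomials in $n+1$ variables are algebraically dependent.
3. **Regularity and asymptotics (§3).** The pointwise inequality (3) does the work of three separate arguments in [HMM]: the local integrability estimate in Theorem 2.1, the domain decomposition behind Lemma 3.4, and the estimate at infinity in Lemma 3.5.

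Several ideas are borrowed. The chord argument is inspired by continuous Steiner symmetrization [B], as used by Carrillo, Hittmeir, Volzone and Yao [CHVY]. Their Theorem 2.2 covers the symmetry statement we need, and it also rests on the attraction between two intervals. They construct a deformation of the density and compare two estimates of an energy along it. Our argument needs neither the deformation nor the energy.

The use of Jensen's inequality goes back to Brezis and Merle [BM], and the splitting of $\rho$ is that of [H, HMM]. The first step of Lemma 3 combines arguments from [M] and [H]. Lemma 4(a) is the usual Pohozaev identity (compare [X]). Combining radial symmetry with inversions is a classical idea [L, CLO].

### Tools and notation

No result from the papers above is assumed. Besides calculus and measure theory, we use four textbook facts:

- $(-\Delta)^m\big(2\log\frac1{|x|}\big)=(n-1)!\,|S^n|\,\delta_0$.
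- A distribution $h$ with $\Delta^mh=0$ is smooth.
- A tempered distribution whose Fourier transform is supported at $0$ is a polynomial.
- $R_{g_u}=-2(n-1)e^{-2u}\big(\Delta u+(m-1)|\nabla u|^2\big)$.

We write $\langle x\rangle=1+|x|$. Constants $C$ may depend on the function under study.

## 2. A lemma on polyharmonic functions

**Lemma 3.** *Suppose that $\Delta^mh=0$ on $\mathbb R^n$ and $\int e^{h}\langle x\rangle^{-N}dx<\infty$ for some $N\ge0$. Then $h$ is a polynomial of degree at most $2m-2$, and $\sup h<\infty$.*

*Proof.* **Step 1: $h$ is a polynomial.** Since $h^+\le N\log\langle x\rangle+e^h\langle x\rangle^{-N}$, we have $\int_{B_R}h^+=O(R^n\log R)$.

The average of $h$ over rotations is smooth, radial and annihilated by $\Delta^m$. It is therefore a linear combination of $1,|x|^2,\dots,|x|^{2m-2}$. This follows by induction on $m$, because smooth radial harmonic functions are constant. Hence $\int_{B_R}h=O(R^{n+2m-2})$, and $|h|=2h^+-h$ gives

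$$\int_{B_R}|h|=O(R^{n+2m-2}\log R).$$

So $h$ is tempered, and $|\xi|^{2m}\hat h=0$ shows that it is a polynomial. The same growth bound gives $\deg h\le 2m-2$.

**Step 2: a logarithmic bound.** On the ball with centre $x$ and radius $\langle x\rangle^{-2m}$ we have $|\nabla h|\le C\langle x\rangle^{2m}$, and so $h\ge h(x)-C$. Restricting the integral in the hypothesis to this ball gives $e^{h(x)}\le C\langle x\rangle^{N+2mn}$. Thus $h(x)\le C+C\log\langle x\rangle$.

**Step 3: $h$ is bounded above.** For $a\in\mathbb R^n$ and $t>0$ let

$$M(a,t)=\max_x\Big(h(x)-\frac{|x-a|^2}{2t}\Big).$$

The maximum exists by Step 2. For fixed $a$, $M(a,t)$ increases to $\sup h$ as $t\to\infty$. Moreover $M(a,t)=O(\log t)$, by Step 2 and the inequality $\langle x\rangle\le\langle a\rangle\sqrt t\,(1+|x-a|/\sqrt t)$ for $t\ge1$.

At a maximum point $x$,

$$a=x-t\nabla h(x),\qquad M(a,t)=h(x)-\tfrac t2|\nabla h(x)|^2 .$$

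Consider the $n+2$ polynomials

$$t,\qquad x_i-t\,\partial_ih(x)\quad(1\le i\le n),\qquad h(x)-\tfrac t2|\nabla h(x)|^2$$

in the $n+1$ variables $(x,t)$. They are algebraically dependent: the number of monomials of degree at most $D$ in them grows like $D^{n+2}$, while these monomials lie in a space of dimension $O(D^{n+1})$. So there is a nonzero polynomial $G$ such that

$$G\big(t,a,M(a,t)\big)=0\qquad\text{for all }a\in\mathbb R^n,\ t>0 .$$

Fix $a$ with $G(\cdot,a,\cdot)\not\equiv0$, and write $G(t,a,s)=\sum_{i=0}^kq_i(s)t^i$ with $q_k\not\equiv0$. Dividing the relation by $t^k$ and using $M(a,t)=O(\log t)$, we get $q_k(M(a,t))\to0$ as $t\to\infty$. A nonzero polynomial does not tend to $0$ at $+\infty$. Hence $\sup h=\lim_{t\to\infty}M(a,t)$ is finite. ∎

## 3. Proof of Theorem 1

Put

$$V(x)=2\int\log\frac{\langle y\rangle}{|x-y|}\,\rho(y)\,dy,\qquad \Phi_k(x)=\int\frac{\rho(y)}{|x-y|^k}\,dy .$$

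By Fubini's theorem, $\int_{B_1(z)}\Phi_1\le C$ uniformly in $z$. The triangle inequality gives

$$\frac1{\langle x\rangle}\le\frac{\langle y\rangle}{|x-y|}\le\langle x\rangle\Big(1+\frac1{|x-y|}\Big).\tag{1}$$

**The polynomial.** By (1), $V\in L^1_{\rm loc}$, its distributional derivatives may be taken under the integral sign, and

$$V(x)\ge-2\alpha\log\langle x\rangle.\tag{2}$$

Thus $P=u-V$ satisfies $\Delta^mP=0$ and $e^{nP}\langle x\rangle^{-2n\alpha}\le e^{nu}$. By Lemma 3 applied to $nP$, the function $P$ is a polynomial of degree at most $2m-2$ and is bounded above. In particular its degree is even, and $\rho\le Ce^{nV}$.

**The upper bound for $V$.** Write $\rho=\rho_1+\rho_2$, where $\rho_1$ is the restriction of $\rho$ to the set $\{|y|\le L,\ \rho(y)\le L\}$. Let $V=V_1+V_2$ be the corresponding splitting. The mass $\delta=\int\rho_2$ is positive and tends to $0$ as $L\to\infty$.

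The upper bound in (1), with $x$ and $y$ exchanged, gives

$$\log\frac{\langle y\rangle}{|x-y|}\le-\log\langle x\rangle+2\log\langle y\rangle+\frac1{|x-y|}.$$

Since $\rho_1$ is bounded and has compact support, $V_1\le-2(\alpha-\delta)\log\langle x\rangle+C_L$. By (1) and Jensen's inequality for the probability density $\rho_2/\delta$,

$$V_2\le2\delta\log\langle x\rangle+2\delta\log(1+\Phi_1/\delta).$$

Adding these bounds, we obtain

$$V(x)\le(-2\alpha+4\delta)\log\langle x\rangle+2\delta\log\big(1+\Phi_1(x)\big)+C_L.\tag{3}$$

First choose $L$ so that $4\delta\le2\alpha$ and $6n\delta\le1$. Then $\rho^3\le Ce^{3nV}\le C(1+\Phi_1)$, so $\|\rho\|_{L^3(B_1(x))}\le C$ uniformly in $x$. Since $|y|^{-1}\in L^{3/2}(B_1)$, Hölder's inequality gives

$$\Phi_1(x)\le\alpha+C\|\rho\|_{L^3(B_1(x))}\le C .$$

Now use this bound in (3), with $\delta$ arbitrarily small. Together with (2), it yields

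$$V(x)=-2\alpha\log|x|+o(\log|x|).$$

It also shows that $\rho$ is bounded and tends to $0$ at infinity.

**Derivatives.** For $1\le k\le n-1$ we have $D^kV=-2(D^k\log|\cdot|)*\rho$. This is continuous, because the kernel lies in $L^1+L^\infty$ and $\rho\in L^\infty\cap L^1$. For every $R>0$,

$$|D^kV(x)|\le C\Phi_k(x)\le CR^{n-k}\sup_{B_R(x)}\rho+C\alpha R^{-k}.$$

Letting $|x|\to\infty$ and then $R\to\infty$ gives $D^kV\to0$.

In particular $u\in C^1$. Suppose $u\in C^l$, so that $\rho\in C^l$. Split $\nabla\log|\cdot|$ into an integrable part with compact support and a smooth part that is bounded together with all its derivatives. Both convolutions with $\rho$ are $C^l$, so $u\in C^{l+1}$. Hence $u$ is smooth.

Finally, $V-v=2\int\log(1+|y|^{-1})\rho(y)\,dy$ is a constant between $0$ and $2\Phi_1(0)$. Theorem 1 follows with $p=P+V-v$. ∎

## 4. Symmetry from chords

Call $U\in C^1(\mathbb R^n)$ *balanced* if $f=e^{nU}/|S^n|$ is integrable, tends to $0$ at infinity, and

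$$\nabla U(x)=-2\int\frac{x-y}{|x-y|^2}\,f(y)\,dy.\tag{4}$$

By §3, a solution with constant $p$ is balanced.

**Lemma 4.** *If $U$ is balanced, then* (a) *$\int f=1$, and* (b) *$U$ is radially symmetric about some point.*

*Proof.* Since $f\in L^1\cap L^\infty$, we have $\iint f(x)f(y)|x-y|^{-1}dx\,dy<\infty$. This justifies every use of Fubini's theorem below.

**(a)** Let $X(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Integrate by parts, use (4), and symmetrize in $x$ and $y$:

$$\int f\operatorname{div}X=-n\int f\,X\cdot\nabla U=n\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .$$

The Lipschitz constant of $X$ does not depend on $R$. Letting $R\to\infty$, dominated convergence gives $n\int f=n(\int f)^2$.

**(b)** Let

$$\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:\ 0<t<f(x)\}.$$

A line parallel to the $x_1$-axis meets $\Omega$ in at most countably many disjoint bounded open intervals, which we call *chords*. For $z\in\Omega$, let $\mu(z)$ be the $x_1$-coordinate of the midpoint of the chord through $z$. The endpoints of that chord are semicontinuous functions of $z$, so $\mu$ is Borel. We show that $\mu$ is constant almost everywhere.

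For Borel sets $A,B\subset\Omega$ define

$$F(A,B)=\int_{(x,t)\in A}\int_{(y,s)\in B}\frac{x_1-y_1}{|x-y|^2}\,dy\,ds\,dx\,dt .$$

One may think of this as the force with which $B$ pulls $A$ to the left.

*A union of chords feels no force.* At both ends of a chord $I$ of height $t$ we have $f=t$. So $U$ has the same value at both ends, and $\int_I\partial_1U\,dx_1=0$. If the Borel set $A$ is a union of chords, (4) therefore gives

$$F(A,\Omega)=-\frac12\int_A\partial_1U\,dx\,dt=0 .$$

By antisymmetry $F(A,A)=0$. Hence

$$F(A,\Omega\setminus A)=0.\tag{5}$$

*Two chords pull their midpoints together.* Let $I,J\subset\mathbb R$ be nonempty bounded open intervals, and suppose that the midpoint of $I$ exceeds that of $J$ by $d>0$. Translate both intervals to be centred at $0$, and let $T$ be the convolution of their indicator functions. Then $T$ is even, nonincreasing on $[0,\infty)$, and positive near $0$. For every $\ell>0$,

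$$\int_I\int_J\frac{x_1-y_1}{(x_1-y_1)^2+\ell^2}\,dy_1\,dx_1=\int_0^\infty\frac r{r^2+\ell^2}\,\big[T(r-d)-T(r+d)\big]\,dr>0.\tag{6}$$

Indeed, the bracket is nonnegative, and its integral over $(0,\infty)$ is $\int_{-d}^dT>0$.

*Conclusion.* Fix $\tau\in\mathbb R$ and take $A=\{\mu>\tau\}$. Write $x=(x_1,x')$ and $y=(y_1,y')$. In $F(A,\Omega\setminus A)$, integrate first in $x_1$ and $y_1$. For $x'\ne y'$ the result is a sum of terms (6) with $\ell=|x'-y'|$, one for each pair of chords $I\subset A$ and $J\subset\Omega\setminus A$ on the two lines. If both $A$ and $\Omega\setminus A$ had positive measure, we would get $F(A,\Omega\setminus A)>0$, contradicting (5).

Since $\tau$ is arbitrary, $\mu$ equals a constant $\tau_0$ almost everywhere. So, up to a null set, $\Omega$ is invariant under reflection in $\{x_1=\tau_0\}$. By continuity, $f$ is symmetric about this hyperplane.

The same argument gives a hyperplane of symmetry in every direction. Translate so that the coordinate hyperplanes are among them. Then $f$ is even, so every hyperplane through $0$ bisects its mass. A hyperplane of symmetry also bisects the mass, and since $f>0$, two distinct parallel hyperplanes cannot both do so. Thus every hyperplane through $0$ is a hyperplane of symmetry, and $f$ is radial. ∎

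## 5. Rigidity

**Proposition 5.** *If $p$ is constant, then $u$ is standard.*

*Proof.* Lemma 4(a) gives $\alpha=1$. By Theorem 1, $\rho\le C\langle x\rangle^{-2n+1/2}$, so we may write

$$u(x)=c-2\int\log|x-y|\,\rho(y)\,dy.\tag{7}$$

**Every inversion of $u$ is radial.** Fix $a\in\mathbb R^n$. For $x\ne0$ put $x^*=x/|x|^2$ and

$$U(x)=u(a+x^*)-2\log|x|,\qquad f(x)=\frac{e^{nU(x)}}{|S^n|}=|x|^{-2n}\rho(a+x^*).$$

The inversion has Jacobian $|x|^{-2n}$ in absolute value, so $\int f=1$. Also $f\le C\min(|x|^{-1/2},|x|^{-2n})$, so $f\in L^3$ and $f\to0$ at infinity. Change variables in (7) and use $|x^*-y^*|=|x-y|/(|x||y|)$. The terms in $\log|x|$ cancel because $\int f=1$, leaving

$$U(x)=c'-2\int\log|x-y|\,f(y)\,dy .$$

Thus (4) holds in distributions on $\mathbb R^n$. Its right side is continuous, because the kernel lies in $L^{3/2}+L^\infty$ and $f\in L^3\cap L^1$. So $U$ extends across $0$ to a balanced function. By Lemma 4(b), $U$ is radial about some point $b$.

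**The function $w=e^{-u}$ is quadratic.** Taylor's formula at $a$ gives, as $|x|\to\infty$,

$$e^{-U(x)}=|x|^2w(a+x^*)=w(a)|x|^2+\nabla w(a)\cdot x+\frac{D^2w(a)[x,x]}{2|x|^2}+o(1).$$

For a unit vector $\theta$, average this over the two points $x=b\pm r\theta$, at which $U$ has the same value. As $r\to\infty$,

$$e^{-U(b+r\theta)}-w(a)(r^2+|b|^2)-\nabla w(a)\cdot b\ \longrightarrow\ \tfrac12D^2w(a)[\theta,\theta].$$

The left side does not depend on $\theta$. So $D^2w(a)$ is a multiple of the identity.

Since $a$ was arbitrary, $D^2w=\varphi\,\mathrm{Id}$ for a smooth function $\varphi$. Given $i$, choose $j\ne i$. Then $\partial_i\varphi=\partial_j(\partial_i\partial_jw)=0$, so $\varphi$ is constant. As $w$ is positive and tends to $\infty$ at infinity, it follows that

$$w(x)=\kappa\,\frac{1+\lambda^2|x-x_0|^2}{2\lambda}$$

for some $\kappa,\lambda>0$ and $x_0\in\mathbb R^n$. Finally $1=\alpha=\kappa^{-n}$, so $\kappa=1$. ∎

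## 6. Proof of Theorem 2

**Suppose that $p$ is constant.** Then $u$ is standard by Proposition 5. Conditions (ii), (ii′) and (iii) follow from the explicit formula. The pull-back of $g_u$ to the sphere is the pull-back of the round metric by a Möbius transformation. This gives (vi) and $R_{g_u}=n(n-1)$. So all the conditions hold.

**Suppose that $p$ is not constant.** We show that all the conditions fail. By Theorem 1, $p$ has degree $d=2j$ with $1\le j\le m-1$. In particular $m\ge2$. Since $p$ is bounded above, its top homogeneous part satisfies $p_d\le0$, and $p_d(\theta)<0$ for some unit vector $\theta$.

The constant $\Delta^jp=\Delta^jp_d$ does not change when $p_d$ is averaged over rotations. That average is a negative multiple of $|x|^{2j}$, and $\Delta^j|x|^{2j}>0$. Since $\Delta^jv\to0$, we obtain

$$\Delta^ju\to\Delta^jp<0 .$$

This proves the last assertion of the theorem and rules out (ii′). It also shows that $\Delta p$ is a nonzero polynomial, so $\Delta u=\Delta p+o(1)$ does not tend to $0$. This rules out (ii).

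Along the ray $x=r\theta$, Theorem 1 gives

$$u\sim p_d(\theta)\,r^d,\qquad\theta\cdot\nabla u\sim d\,p_d(\theta)\,r^{d-1},\qquad\Delta u=O(r^{d-2}).$$

The first relation rules out (iii), and hence (i). It also shows that $\frac14(1+|x|^2)^2e^{2u}$, the conformal factor of $g_u$ relative to the round metric, tends to $0$ along the ray. This rules out (vi). Finally, along the ray,

$$R_{g_u}=-2(n-1)e^{-2u}\big(\Delta u+(m-1)|\nabla u|^2\big)\to-\infty,$$

which rules out (v). ∎
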